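# Smaller kernels for Odd Cycle Transversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koana and Kumabe recently gave the first deterministic polynomial kernel for Odd Cycle Transversal, with $O(k^{12})$ vertices and edges. The best known randomized kernel has $\tilde O(k^6)$ vertices and edges. We give a deterministic kernel with $\tilde O(k^{5/2})$ vertices and $\tilde O(k^4)$ edges. Its number of vertices is below the cubic bound of the cut-covering lemma. We also give a deterministic kernel of size $\tilde O(k^4)$ that does not increase the parameter, and a randomized kernel of size $\tilde O(k^3)$.

## 1. Introduction

Let $\operatorname{oct}(G)$ be the least number of vertices whose deletion makes $G$ bipartite. Odd Cycle Transversal (OCT) asks whether $\operatorname{oct}(G)\le k$. A *kernel* is a polynomial-time algorithm that maps $(G,k)$ to an equivalent OCT instance $(G',k')$ whose size is bounded by a function of $k$. All our output graphs are simple and unweighted. The notation $\tilde O$ hides factors polylogarithmic in $k$.

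### Previous results

Reed, Smith and Vetta [RSV] showed that OCT is fixed-parameter tractable. Kratsch and Wahlström [KW14] gave the first polynomial kernel, which is randomized. Given an approximate solution $X$, they compress the instance into a matrix of $\tilde O(|X|^3)$ bits, and then return to OCT by NP-completeness at a further polynomial cost.

Their cut-covering lemma [KW20] gives a randomized reduction to $\tilde O(k^3)$ vertices for the more general problem with parity labels on the edges. For OCT itself it gives $\tilde O(k^6)$ vertices and edges; see also the summary in [SBX, §1.1].

Koana and Kumabe [KK] derandomized the cut-covering lemma and obtained a deterministic kernel with $O(k^{12})$ vertices and edges. Inserting a logarithmic-factor approximation into their proof gives $\tilde O(k^6)$, so this is the bound to beat, with or without randomness.

Kernels of $O(k^{2-\varepsilon})$ bits do not exist unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ [DvM].

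### New results

**Theorem 1.** OCT has a deterministic kernel with $\tilde O(k^{5/2})$ vertices and $\tilde O(k^4)$ edges.

**Theorem 2.** OCT has deterministic kernels with $O(k^4\log^4k)$ edges and

- (a) $O(k^4\log^4k)$ vertices and $k'\le k$;
- (b) $O(k^3\log^3k)$ vertices and $k'\le 2k$.

**Theorem 3.** OCT has a randomized kernel with $O(k^3\log^5k)$ vertices and edges. Yes-instances are always mapped to yes-instances. A no-instance is mapped to a yes-instance with probability at most $2^{-k}$.

| Kernel | Deterministic | Vertices | Edges |
|---|---|---|---|
| [KW20] | no | $\tilde O(k^6)$ | $\tilde O(k^6)$ |
| [KK] | yes | $O(k^{12})$ | $O(k^{12})$ |
| **Theorem 1** | yes | $\tilde O(k^{5/2})$ | $\tilde O(k^4)$ |
| **Theorem 2(a)** | yes | $\tilde O(k^4)$ | $\tilde O(k^4)$ |
| **Theorem 2(b)** | yes | $\tilde O(k^3)$ | $\tilde O(k^4)$ |
| **Theorem 3** | no | $\tilde O(k^3)$ | $\tilde O(k^3)$ |

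In Theorems 1 and 3 the output parameter is at most the number of vertices but may exceed $k$, as the standard definition allows. The gap to the quadratic lower bound remains open.

### Method

Cut covering leaves a graph with $\tilde O(k^3)$ vertices. We show that its maximum degree can be reduced to $\tilde O(k)$, which gives Theorem 2.

A solution then affects only $\tilde O(k^2)$ edges, and we show that it can be verified by reading a small part of the graph. For Theorem 1 we store the graph as a table in the *edges* of the kernel. Vertices are needed only to select rows of the table and to process the selected rows.

Theorem 3 uses a form of the matrix compression of [KW14] that can be checked by a circuit of nearly linear size.

We borrow several ideas. The degree reduction uses the link between closest cuts and gammoids from [KW20]. Localizing a cut by expanders and Euler tours is in the spirit of the connectivity oracle of Pătraşcu and Thorup [PT]. The assignment of rows to memory is a combinatorial batch code [IKOS], built from dispersers much as in [Zim].

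## 2. Tools

For vertex sets $A,B$, an *$(A,B)$-cut* is a vertex set that meets every path from $A$ to $B$, including paths of length zero. It may contain vertices of $A\cup B$. Its minimum size in a graph $H$ is denoted $\lambda_H(A,B)$.

**Fact A** (cut covering [KK, Theorem 1.2]). Given a digraph and disjoint vertex sets $S,S'$, one can compute in deterministic polynomial time a set of $O((|S|+|S'|)^3)$ vertices that contains $S\cup S'$ and a minimum $(A,B)$-cut for all $A\subseteq S$ and $B\subseteq S'$.

**Fact B** (dispersers [TUZ]; see also [Zim]). For all $n$ and all powers of two $K\le2^n$, there is a bipartite graph with $2^n$ left vertices, left degree $D\le\operatorname{poly}(n)$ and $\Omega(KD/n^3)$ right vertices, in which every set of $K$ left vertices is adjacent to at least half of the right vertices. It can be constructed deterministically in time $\operatorname{poly}(2^n)$.

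The *volume* $\operatorname{vol}(S)$ of a vertex set is the sum of its degrees. A graph is a *$\phi$-expander* if at least $\phi\operatorname{vol}(S)$ edges leave every set $S$ that has at most half of the total volume.

**Fact C** (algorithmic Cheeger inequality; see [SJ, KVV]). There are a constant $c>0$ and a deterministic polynomial-time algorithm with the following property. Given a connected graph with an edge and a rational $\eta\in(0,1)$, it either correctly reports that the graph is a $c\eta^2$-expander, or finds a nonempty set $S$ of at most half the total volume that is left by at most $\eta\operatorname{vol}(S)$ edges.

We also use the following textbook facts.

- The vertex sets that can be linked from a fixed source set by vertex-disjoint paths are the independent sets of a matroid, called a *gammoid*.
- Batcher's network sorts $n$ items with $O(n\log^2n)$ comparators.
- The condition that a Boolean circuit of size $s$ accepts can be expressed by $O(s)$ clauses of at most three literals, using fresh variables for the gates.

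Throughout we assume $k\ge2$, since smaller values can be handled by brute force. Whenever we decide an instance, we output a trivial equivalent one.

## 3. Reduction to a cut problem of small degree

### 3.1 An approximate solution

The first lemma is standard region growing (cf. [GVY]). We include a proof to make clear that it is deterministic and that the ratio depends only on $k$.

**Lemma 4.** In deterministic polynomial time one can either conclude that $\operatorname{oct}(G)>k$ or find an odd cycle transversal $X$ with $|X|\le4k\ln(4k)$.

*Proof.* Find vertex weights $x\ge0$ of minimum total weight such that every odd cycle has weight at least $1$. This linear program has a separation oracle by shortest paths in the bipartite double cover. If its value exceeds $k$, reject. Otherwise repeat the following until the graph is empty.

Pick a vertex $s$. Let $d(v)$ be the least weight of an $s$–$v$ path in the current graph, counting both ends. For $0<r\le1/2$ put
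$$U_r=\{v:d(v)<r\},\qquad D_r=\{v:d(v)-x_v<r\le d(v)\}.$$
The set $U_r\cup D_r$ contains $s$ and all neighbours of $U_r$. The set $U_r$ induces a bipartite graph: a shortest-path tree spans it, and every fundamental cycle has weight less than $2r\le1$ and is therefore even.

We claim that some $r$ satisfies $|D_r|\le4\ln(4k)\,x(U_r\cup D_r)$. This is clear if some $D_r$ is empty. Otherwise $f(r)=\int_0^r|D_u|\,du$ satisfies $r\le f(r)\le x(U_r\cup D_r)\le k$. Hence
$$\int_{1/4}^{1/2}\frac{|D_r|}{f(r)}\,dr=\ln\frac{f(1/2)}{f(1/4)}\le\ln(4k),$$
which proves the claim.

There are only linearly many distinct pairs $(U_r,D_r)$, so we can find such an $r$. Add $D_r$ to $X$ and remove $U_r\cup D_r$. The removed sets are disjoint, so in the end $|X|\le4k\ln(4k)$. The graph $G-X$ is the disjoint union of the bipartite graphs induced by the chosen sets $U_r$. ∎

### 3.2 Degree reduction

**Lemma 5.** Given a graph $H$ and $T\subseteq V(H)$, one can compute in deterministic polynomial time a spanning subgraph of maximum degree at most $|T|$ that has the same value $\lambda(A,B)$ for all $A,B$ with $A\cup B=T$.

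*Proof.* It suffices to reduce the degree of one vertex $v$, and then treat the vertices in turn. Consider the gammoid of $H-v$ with sources $T\setminus\{v\}$. Compute a maximal independent subset $I$ of $N_H(v)$ by maximum flow. Then $|I|\le|T|$. Let $H'$ be obtained by deleting all edges $uv$ with $u\notin I$.

Fix $A,B$ with $A\cup B=T$. We show that some minimum $(A,B)$-cut of $H'$ is also a cut of $H$.

For an $(A,B)$-cut $C$ of $H'$, let $P(C)$ be the set of vertices reachable from $A\setminus C$ in $H'-C$. No vertex is reachable from both $A\setminus C$ and $B\setminus C$. So, after exchanging $A$ and $B$ if necessary, some minimum cut $C$ has $v\notin P(C)$. Among these cuts choose one for which $P=P(C)$ is smallest. Note that $A\subseteq P\cup C$ and $P\cap B=\emptyset$.

Suppose that $C$ is not a cut of $H$. Then some deleted edge $uv$ has $u\in P$ and $v\notin P\cup C$.

*The set $C\cup\{u\}$ can be linked from $A$ inside $H'[P\cup C]$.* Otherwise, by Menger's theorem, some set $C'$ with $|C'|\le|C|$ meets all paths from $A$ to $C\cup\{u\}$ in that graph. A path of $H'$ that starts in $A$ stays in $P$ until it first meets $C$. If it avoids $C'$, it therefore stays in $P\setminus\{u\}$. So $C'$ is a minimum cut with $P(C')\subseteq P\setminus\{u\}$, contradicting the choice of $C$.

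Put $Y=C\cup\bigl(T\setminus(A\cup\{v\})\bigr)$. The vertices of $Y\setminus C$ belong to $B$, so they lie outside $P\cup C$. Adding them to the linkage as paths of length zero shows that $Y\cup\{u\}$ is independent in the gammoid. Since $u\notin Y$, the set $Y$ does not span $u$.

Now let $w\in I$. It is adjacent to $v$ in $H'$, so $w\notin P$. A path from $T\setminus\{v\}$ to $w$ in $H-v=H'-v$ either starts in $Y$, or starts in $A$ and meets $C$. Thus $Y\cup\{w\}$ has rank at most $|Y|$, and $Y$ spans $w$.

So $Y$ spans $I$. But $I$ spans $u$, a contradiction. ∎

### 3.3 Paired graphs

A *paired graph* is a graph $H$ with a set $T=\{s_1,t_1,\dots,s_q,t_q\}$ of $\tau=2q$ terminals. A *solution* is a pair $(\chi,C)$ such that

- $\chi:V(H)\to\{0,1\}$ satisfies $\chi(s_i)\ne\chi(t_i)$ for all $i$;
- $C\subseteq V(H)$ meets every bichromatic edge, and contains both or neither of $s_i,t_i$ for each $i$.

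Its *cost* is $|C\setminus T|+|C\cap T|/2$. Let $\operatorname{opt}(H)$ be the least cost of a solution.

A *request* is a pair $A,B\subseteq T$ such that, for each $i$, either $s_i,t_i\in A\cap B$, or one of them lies in $A\setminus B$ and the other in $B\setminus A$. There are $3^q$ requests, and
$$\operatorname{opt}(H)=\min_{\text{requests }(A,B)}\bigl(\lambda_H(A,B)-|A\cap B|/2\bigr).\tag{1}$$

To see "$\ge$", take a solution $(\chi,C)$. Let $A$ consist of the terminals that are in $C$ or have colour $0$, and let $B$ consist of those that are in $C$ or have colour $1$. Then $(A,B)$ is a request, $C$ is an $(A,B)$-cut, and the cost is $|C|-|A\cap B|/2$.

To see "$\le$", take a request and a minimum cut $C$, which must contain $A\cap B$. In $H-C$, give colour $0$ to the vertices reachable from $A\setminus C$ and colour $1$ to the others. Colour $C$ so that every terminal pair is bichromatic. Adding to $C$ the partners of its terminals gives a solution of cost at most $\lambda_H(A,B)-|A\cap B|/2$.

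**Proposition 6.** In deterministic polynomial time one can either decide $(G,k)$ or compute a paired graph $H$ such that

1. $\operatorname{opt}(H)=\operatorname{oct}(G)$;
2. $2k<\tau\le8k\ln(4k)$;
3. $H$ has $O(\tau^3)$ vertices and maximum degree at most $\tau$;
4. every component of $H$ contains a terminal.

*Proof.* Compute $X$ by Lemma 4, and accept if $|X|\le k$. Otherwise let $\psi$ be a proper $2$-colouring of $G-X$.

Following [RSV], we build a paired graph $H_0$. Each vertex outside $X$ represents itself. Each $x\in X$ is represented by a terminal pair $x^0,x^1$, and we set $\psi(x^j)=j$. For each edge of $G$, add one edge that joins representatives of its two ends having different values of $\psi$.

Colourings $\gamma:V(G)\to\{0,1\}$ correspond bijectively to colourings $\chi$ of $H_0$ in which all terminal pairs are bichromatic. The correspondence is $\chi(\tilde v)=\gamma(v)\oplus\psi(\tilde v)$ for each representative $\tilde v$ of $v$. An edge of $G$ is monochromatic under $\gamma$ exactly when its image is bichromatic under $\chi$. Hence $\operatorname{opt}(H_0)=\operatorname{oct}(G)$.

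Replace each edge of $H_0$ by two opposite arcs. For each $t\in T$, add new vertices $t^+,t^-$ and arcs $t^+\to t\to t^-$. Apply Fact A with $S=\{t^+:t\in T\}$ and $S'=\{t^-:t\in T\}$, and replace each $t^\pm$ in the result by $t$. This gives a set $Z\supseteq T$ of size $O(\tau^3)$ that contains a minimum $(A,B)$-cut of $H_0$ for all $A,B\subseteq T$.

Let $H_1$ be the graph on $Z$ in which two vertices are adjacent if $H_0$ has a path between them with no internal vertex in $Z$. A subset of $Z$ is an $(A,B)$-cut in $H_1$ exactly when it is one in $H_0$. So all values $\lambda(A,B)$ with $A,B\subseteq T$ are preserved.

Finally apply Lemma 5 to $H_1$ and discard the components without terminals. By (1), the optimum is unchanged. ∎

For the rest of the paper, $H$ is the graph given by Proposition 6. It has $O(\tau^4)$ edges.

## 4. Proof of Theorem 2

Consider a system of Boolean variables with constraints of the forms $u=v$ and $u\ne v$. Deleting a variable removes its constraints.

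We turn such a system into a graph on the variables. A constraint $u\neq v$ becomes an edge, and $u=v$ becomes a path of length two through a new vertex. A constraint $u\ne u$ becomes a triangle through two new vertices. In an odd cycle transversal, a new vertex can always be replaced by a variable of its constraint. Hence the value of $\operatorname{oct}$ on this graph is the least number of deletions that makes the system satisfiable.

**(a)** Take one variable $\chi(v)$ for each nonterminal $v$, and one variable $\chi(s_i)=1-\chi(t_i)$ for each terminal pair. Each edge of $H$ gives one constraint, saying that its ends have the same colour. The least number of deletions is $\operatorname{opt}(H)$. The resulting graph has $O(\tau^4)$ vertices and edges, and we take $k'=k$.

**(b)** Replace each variable $v$ of the system in (a) by two copies $v'$ and $v''$, standing for $v$ and $1-v$. Impose the following constraints.

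- For every variable $v$, impose $v'\ne v''$.
- For every edge $uv$ between nonterminals, impose $u'\ne v''$ and $u''\ne v'$.
- For each of the at most $\tau^2$ other edges, impose its constraint on all four combinations of copies, with the appropriate parities.

Only the last kind needs new vertices. So the graph has $O(\tau^3)$ vertices and $O(\tau^4)$ edges. Take $k'=2k$. A set of $k$ deletions in the old system gives $2k$ deletions in the new one.

Conversely, suppose that the new system is satisfied after at most $2k$ deletions. Say that $a$ variables lose both copies and $b$ variables lose exactly one, so that $2a+b\le2k$. Every variable with a surviving copy receives a well-defined value from its surviving copies.

Suppose an old constraint between such variables is violated. Then it comes from an edge between two nonterminals that have each lost a copy and that have different values. So delete the $a$ variables, and among the $b$ variables delete those with the less frequent value. This satisfies the old system with at most $a+b/2\le k$ deletions.

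Since $\tau=O(k\log k)$, Theorem 2 follows. ∎

## 5. Storing a formula in the edges of a graph

We first observe that clauses with two literals cost edges but no vertices.

**Lemma 7.** Let a CNF formula have $n\ge1$ variables, $m$ clauses with exactly two literals, and further nonempty clauses of total length $\ell$. In polynomial time one can construct an OCT instance with $O(n+\ell)$ vertices and $O(n+\ell+m)$ edges that is a yes-instance exactly when the formula is satisfiable.

*Proof.* Split long clauses into clauses of length three in the usual way, using $O(\ell)$ new variables. Then build a graph $J$ as follows.

- For each variable $x$, create a clique $\{x,\neg x\}$.
- For each two-literal clause $a\vee b$, join $\neg a$ and $\neg b$.
- For each other clause, create a clique with one new vertex per literal $a$, and join that vertex to $\neg a$.

The created cliques $K_1,\dots,K_g$ partition $V(J)$. The formula is satisfiable exactly when $J$ has an independent set that meets every $K_i$: such a set picks the true literals, together with a true literal in each clause of the last kind.

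For each $i$, add a vertex $p_i$ adjacent to all of $K_i$. Add one more vertex $z$ adjacent to all of $V(J)$. Set $k'=\sum_i(|K_i|-1)$.

Suppose that an independent set $I$ meets every $K_i$. Deleting the $k'$ vertices of $V(J)\setminus I$ leaves a bipartite graph with sides $I$ and $\{z,p_1,\dots,p_g\}$.

Conversely, every odd cycle transversal contains at least $|K_i|-1$ vertices of each clique $K_i\cup\{p_i\}$. One of size at most $k'$ therefore contains exactly that many, and it avoids $z$. So some vertex of each $K_i$ survives. The survivors in $J$ are independent, because an edge between them would form a triangle with $z$. ∎

**Lemma 8.** For integers $1\le K\le R$ with $R\ge2$, one can construct in deterministic time $\operatorname{poly}(R)$ a bipartite graph with $R$ left vertices, left degree $\operatorname{polylog}R$ and at most $K\operatorname{polylog}R$ right vertices, in which every set of at most $K$ left vertices can be matched.

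*Proof.* Let $n=\lceil\log_2R\rceil$. For each power of two $K'\le K$, take the graph from Fact B with parameter $K'$. It has at most $2K'D$ right vertices, since $K'$ left vertices are adjacent to half of them. Every set of $K'$ left vertices has $\Omega(K'/n^3)$ neighbours. Replace each right vertex by $O(n^3)$ copies, so that every such set has at least $2K'$ neighbours.

Take the union of these graphs, with a common left side and disjoint right sides, and keep $R$ of the left vertices. A nonempty set $S$ of at most $K$ left vertices satisfies $K'\le|S|<2K'$ for one of the values $K'$. It therefore has at least $|S|$ neighbours, and Hall's theorem applies. ∎

A *guarded formula* has *explicit* and *implicit* variables and has the form
$$\Phi=\Phi_0\wedge\bigwedge_{i\ge1}(y_i\to\Phi_i).$$
Here:

- $\Phi_0$ is a set of clauses with one or two literals, on explicit variables only;
- the *guards* $y_i$ are distinct explicit variables;
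- each *row* $\Phi_i$, $i\ge1$, is a set of clauses with one to four literals, on arbitrary variables.

Let $|\Phi|$ be the total number of clauses. Under an assignment, a row is *active* if its guard is true. The *load* of the assignment is the total number of clauses in active rows.

**Lemma 9.** Let $\Phi$ be a guarded formula with at most $M$ explicit variables, where $M\ge2$. In deterministic time $\operatorname{poly}(M+|\Phi|)$ one can construct an OCT instance with at most $M\Lambda$ vertices and $(M+|\Phi|)\Lambda$ edges, where $\Lambda=\operatorname{polylog}(M+|\Phi|)$, such that:

1. if $\Phi$ has a satisfying assignment of load at most $M$, it is a yes-instance;
2. if it is a yes-instance, then $\Phi$ is satisfiable.

*Proof.* We construct a CNF formula $\Psi$ and apply Lemma 7. Below, $\Lambda$ denotes a polylogarithmic factor that may change from line to line. Give every variable that is explicit or occurs in $\Phi$ a binary *name* of length $O(\log(M+|\Phi|))$.

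The formula $\Psi$ contains the explicit variables and the clauses of $\Phi_0$. It does not contain the implicit variables. Empty rows are ignored. For each row with $|\Phi_i|>M$, add the clause $\neg y_i$. Put each other row in the class $j\ge0$ for which $2^{j-1}<|\Phi_i|\le2^j$. An assignment of load at most $M$ activates at most $K_j=\lfloor2M/2^j\rfloor$ rows of class $j$.

*Slots.* For each nonempty class $j$, apply Lemma 8 with $R=2M$ and $K=K_j$. Identify the rows of the class with distinct left vertices, and call the right vertices *slots*.

Each slot of class $j$ receives new Boolean variables that hold $2^j$ clause records. A record consists of four triples (name, sign, value). Since $K_j2^j\le2M$, all slots together use at most $M\Lambda$ variables.

*Loading a row.* For each edge between a row $i$ and a slot $s$, create a variable $e_{i,s}$. For each row add the clause
$$\neg y_i\vee\bigvee_s e_{i,s}.$$
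These clauses have total length at most $M\Lambda$.

Pad each row of class $j$ to exactly $2^j$ clauses of four literals, by repeating literals and clauses. We require that, if $e_{i,s}$ is true, the names and signs in slot $s$ spell out the padded row $\Phi_i$. Each of these bits $w$ has a prescribed value, so the requirement is a set of two-literal clauses $\neg e_{i,s}\vee w$ or $\neg e_{i,s}\vee\neg w$. There are at most $|\Phi|\Lambda$ such clauses in total.

*Checking.* Form a list of the (name, value) pairs from all records. Add one pair for each explicit variable, consisting of its name and its value in $\Psi$. Add to $\Psi$ a circuit which checks that

- every record, read as a clause, is satisfied by its own value bits;
- any two pairs in the list with the same name have the same value.

The second check sorts the list by Batcher's network and compares consecutive entries. The circuit has size at most $M\Lambda$. Lemma 7 now gives the claimed size bounds.

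To prove (1), take a satisfying assignment of $\Phi$ with load at most $M$. Match its active rows to distinct slots, and make exactly the corresponding variables $e_{i,s}$ true. Fill those slots with their rows, and fill the other slots with tautologies. Take all value bits from the assignment. This satisfies $\Psi$.

To prove (2), take a satisfying assignment of $\Psi$. Its consistent (name, value) pairs define a partial assignment to the variables of $\Phi$, which agrees with $\Psi$ on the explicit variables. Extend it arbitrarily. It satisfies $\Phi_0$. Every active row is spelled out in some slot, and is therefore satisfied too. ∎

## 6. Proof of Theorem 1

We express the condition $\operatorname{opt}(H)\le k$ by a guarded formula with $\tilde O(\tau^4)$ clauses and $\tilde O(\tau^{5/2})$ explicit variables. For yes-instances, load $\tilde O(\tau^{5/2})$ will suffice. Put $b=\lceil\sqrt\tau\rceil$.

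### 6.1 Pieces, walks, groups and blocks

We start with a standard expander decomposition (cf. [KVV]).

**Lemma 10.** In deterministic polynomial time, the edges of $H$ can be partitioned into subgraphs without isolated vertices, called *pieces*, such that every piece is a $\phi$-expander with $\phi=\Omega(1/\log^2\tau)$ and every vertex lies in $O(\log\tau)$ pieces.

*Proof.* Let $m=|E(H)|$, which we may assume is positive, and let $\eta=1/(4\lceil\log_2(2m)\rceil)$. Apply Fact C to each component that has an edge. Whenever it finds a set $S$, set aside the edges leaving $S$ and continue with the resulting components.

Pay for the edges set aside by charging $\eta$ to each edge-end in $S$. Each time an edge-end is charged, the volume of its component drops by a factor of at least two. So at most $\eta\cdot2m\log_2(2m)\le m/2$ edges are set aside.

The final components that have an edge are vertex-disjoint $c\eta^2$-expanders, and we make them pieces. Repeat on the edges set aside, with the same $\eta$. Each round at least halves the number of edges, so there are $O(\log m)=O(\log\tau)$ rounds. ∎

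A *port* is a pair $p=(v,P)$, where $P$ is a piece and $v\in V(P)$. Its *weight* is $\deg_P(v)\ge1$. There are $\tilde O(\tau^3)$ ports, and their total weight is $2|E(H)|=O(\tau^4)$.

The *skeleton* $\Sigma$ is the graph whose nodes are the vertices of $H$ and the ports. It has two kinds of edges.

- A *link* joins each port $(v,P)$ to $v$.
- *Rails* join the ports of each piece into a path, in an arbitrary order.

The skeleton has $\tilde O(\tau^3)$ nodes and edges, maximum degree $O(\log\tau)$, and at most $\tau$ components. We now form three collections, each with $\tilde O(\tau^3/b)$ members.

**Walks.** Double every edge of $\Sigma$ and take an Euler tour of each component. Cut each tour into walks of $b$ edges, the last one possibly shorter. An isolated node gives a walk of length zero. Every edge of $\Sigma$ lies on one or two walks, and every node lies on $O(\log\tau)$ walks.

**Groups.** Classify the ports by the value of $\lfloor\log_2(\text{weight})\rfloor$. Split each class into groups of $b$ ports, the last one possibly smaller. Write $\Gamma(p)$ for the group of $p$.

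**Blocks.** Introduce a Boolean *deletion variable* $d_v$ for each $v\in V(H)$, where $d_{s_i}$ and $d_{t_i}$ are the same variable. Split these variables into blocks of size $b$, the last one possibly smaller. Write $\beta(v)$ for the block of $d_v$.

### 6.2 The formula

The explicit variables are:

- a guard $y$;
- for each walk $W$, two variables $a_W^0,a_W^1$ and a guard $o_W$;
- for each group $\Gamma$, a guard $g_\Gamma$;
- for each block $\beta$, a guard $h_\beta$ and the $\lceil\log_2(b+1)\rceil$ bits of a nonnegative counter $n_\beta$.

There are $\tilde O(\tau^3/b)$ of them. The intended meaning of $a_W^i$ is that all nodes of $W$ have colour $i$.

The implicit variables are the deletion variables, a colour $c_z$ for each node $z$ of $\Sigma$, and the gate variables of the circuits below.

The set $\Phi_0$ consists of the unit clause $y$ and the clauses
$$\neg a_W^0\vee\neg a_{W'}^1\qquad\text{for all walks }W,W'\text{, possibly equal, that share a node.}\tag{2}$$

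The rows express the following conditions.

- **Row of $y$.** We have $c_{s_i}\ne c_{t_i}$ for each $i$, and $a_W^0\vee a_W^1\vee o_W$ for each walk $W$. A circuit checks that $\sum_\beta n_\beta\le k$.
- **Row of $o_W$.** For each rail $pp'$ on $W$, we have $c_p=c_{p'}$. For each link $vp$ on $W$, we have $(c_v\ne c_p)\to g_{\Gamma(p)}$.
- **Row of $g_\Gamma$.** For each port $(v,P)\in\Gamma$ and each edge $uv$ of $P$, we have $(c_u\ne c_v)\to(d_u\vee d_v)$.
- **Row of $h_\beta$.** A circuit checks that $n_\beta$ is the number of true variables in $\beta$.

Finally, to every row that mentions a variable $c_z$, we add the clauses
$$a_W^i\to(c_z=i)\qquad\text{for all walks }W\text{ through }z\text{ and all }i\in\{0,1\}.\tag{3}$$
To every row that mentions a variable $d_v$, we add the clause
$$d_v\to h_{\beta(v)}.\tag{4}$$

All these conditions can be written with clauses of at most four literals. Call the resulting guarded formula $\Phi$. Its parts have the following sizes.

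| Part | Number of clauses |
|---|---|
| $\Phi_0$ | $\tilde O(\tau^3)$ |
| row of $y$ | $\tilde O(\tau^3/b)$ |
| row of $o_W$ or of $h_\beta$ | $\tilde O(b)$ |
| row of $g_\Gamma$ | $\tilde O(\text{total weight of }\Gamma)$ |

Hence $|\Phi|=\tilde O(\tau^4)$.

### 6.3 Correctness

**Lemma 11.** If $\Phi$ is satisfiable, then $\operatorname{opt}(H)\le k$.

*Proof.* Take a satisfying assignment and modify it in two ways.

- If $z$ lies on a walk $W$ with $a_W^i$ true, set $c_z=i$. This is well defined by (2).
- If $h_{\beta(v)}$ is false, set $d_v$ to false.

By (3) and (4), no variable mentioned in an active row changes. No explicit variable changes either. So the assignment still satisfies $\Phi$.

Put $\chi(v)=c_v$ and $C=\{v:d_v\text{ is true}\}$. The row of $y$ is active, so all terminal pairs are bichromatic. Every true deletion variable lies in a block whose row is active. The number of true deletion variables, which is the cost of $C$, is therefore at most $\sum_\beta n_\beta\le k$.

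Every walk $W$ is either monochromatic or has $o_W$ true. Since the walks cover the edges of $\Sigma$, two things follow.

1. Every rail is monochromatic, so all ports of a piece have the same colour.
2. If a link $vp$ is bichromatic, then $g_{\Gamma(p)}$ is true.

Let $uv$ be a bichromatic edge of $H$, and let $P$ be its piece. One of its ends, say $v$, differs in colour from the ports of $P$. The row of the group containing $(v,P)$ is therefore active, and it forces $d_u\vee d_v$. So $(\chi,C)$ is a solution of cost at most $k$. ∎

**Lemma 12.** If $\operatorname{opt}(H)\le k$, then $\Phi$ has a satisfying assignment of load $\tilde O(\tau^3/b+b\tau^2)$.

*Proof.* Let $(\chi,C)$ be a solution of cost at most $k$. Then $|C|\le2k<\tau$. Since $H$ has maximum degree at most $\tau$, it has at most $\tau^2$ bichromatic edges.

Set $c_v=\chi(v)$ for $v\in V(H)$. In each piece $P$, choose a colour whose vertices have at least half of the volume of $P$, and give this colour to all ports of $P$. Call a port $(v,P)$ *exceptional* if its colour differs from $\chi(v)$. The pieces are edge-disjoint $\phi$-expanders, so
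$$\sum_{(v,P)\text{ exceptional}}\deg_P(v)\le\tau^2/\phi=\tilde O(\tau^2).\tag{5}$$
The bichromatic edges of $\Sigma$ are exactly the links at exceptional ports.

Complete the assignment as follows.

- Make $y$ true.
- Make $a_W^i$ true exactly when all nodes of $W$ have colour $i$.
- Make $o_W$ true exactly when $W$ is not monochromatic.
- Make $g_\Gamma$ true exactly when $\Gamma$ contains an exceptional port.
- Make $d_v$ true exactly when $v\in C$.
- Let $n_\beta$ be the number of true variables in $\beta$, and make $h_\beta$ true exactly when $n_\beta>0$.

With the gate variables set to their computed values, this satisfies $\Phi$.

It remains to bound the load. The row of $y$ contributes $\tilde O(\tau^3/b)$. At most $k$ block rows are active, and they contribute $\tilde O(bk)$.

By (5) there are $\tilde O(\tau^2)$ exceptional ports. Each of their links lies on at most two walks, so the walk rows contribute $\tilde O(b\tau^2)$.

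A group that contains an exceptional port of weight $w$ has total weight at most $2bw$. By (5) again, the group rows contribute $\tilde O(b\tau^2)$. ∎

Since $b=\lceil\sqrt\tau\rceil$, we can choose $M=\tilde O(\tau^{5/2})$ that bounds both the number of explicit variables and the load in Lemma 12. Apply Lemma 9. By Lemmas 11 and 12, the output is a yes-instance exactly when $\operatorname{opt}(H)\le k$, that is, when $\operatorname{oct}(G)\le k$.

The output has $\tilde O(\tau^{5/2})$ vertices and $\tilde O(\tau^4)$ edges, and $\tau=O(k\log k)$. Every step takes deterministic polynomial time. This proves Theorem 1. ∎

## 7. Proof of Theorem 3

Let $V=V(H)$ and $N=|V|$. Let $\mathbb F$ be a field of characteristic two with $6N\le|\mathbb F|<12N$. Put $\nu=q-k$, which is at least $1$ by Proposition 6.

Every request has $|B|=q+|A\cap B|/2$. So by (1), $\operatorname{opt}(H)\le k$ holds exactly when some request satisfies
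$$|B|-\lambda_H(A,B)\ge\nu.\tag{6}$$

A *trial* consists of two independent random matrices over $\mathbb F$.

- The matrix $F$ is indexed by $V\times V$. Its entry $(u,v)$ is uniformly random if $u=v$ or $uv\in E(H)$, and is zero otherwise. All random entries are independent.
- The matrix $R$ is uniformly random, with $\nu-1$ rows and with columns indexed by $T$.

Let $L=F^{-1}[T,T]$ if $F$ is invertible, and let $L=0$ otherwise. The next lemma is a form of the classical linear representation of gammoids.

**Lemma 13.** For each request, $\operatorname{rank}L[A,B]\le\lambda_H(A,B)$ always holds. Equality holds with probability at least $1-2N/|\mathbb F|$.

*Proof.* Write $\lambda=\lambda_H(A,B)$ and $F'=F[V\setminus B,\,V\setminus A]$. The inequality is trivial if $F$ is singular, so suppose that $F$ is invertible.

The map $x\mapsto F^{-1}x$ sends the vectors $x$ supported on $B$ with $(F^{-1}x)_A=0$ bijectively to the vectors $z$ supported on $V\setminus A$ with $(Fz)_{V\setminus B}=0$. Thus $L[A,B]$ and $F'$ have kernels of the same dimension, and
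$$\operatorname{rank}L[A,B]=\operatorname{rank}F'+|A|+|B|-N.\tag{7}$$

A submatrix of $F'$ without random entries is given by sets $P\subseteq V\setminus B$ and $Q\subseteq V\setminus A$, possibly empty, that are disjoint and have no edges between them. The sets $V\setminus(P\cup Q)$ arising in this way are exactly the $(A,B)$-cuts. So the largest value of $|P|+|Q|$ is $N-\lambda$.

By König's theorem, the largest number of random entries of $F'$ in distinct rows and columns is
$$(N-|B|)+(N-|A|)-(N-\lambda)=N-|A|-|B|+\lambda.$$
This number bounds $\operatorname{rank}F'$, so (7) gives the inequality.

Some minor of $F'$ of this order is a nonzero polynomial in the random entries, and so is $\det F$. Both have degree at most $N$. By the Schwartz–Zippel lemma, with probability at least $1-2N/|\mathbb F|$ neither vanishes. In that case (7) gives equality. ∎

Say that a request *passes* a trial if there is a nonzero vector $x\in\mathbb F^T$, supported on $B$, with
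$$(Lx)_A=0\qquad\text{and}\qquad Rx=0.\tag{8}$$

If (6) holds, then $\ker L[A,B]$ has dimension at least $\nu$. The matrix $R$ imposes only $\nu-1$ linear conditions, so the request always passes.

If (6) fails, then with probability at least $1-2N/|\mathbb F|$ this kernel has dimension at most $\nu-1$. In that case, again by Schwartz–Zippel, the independent matrix $R$ is injective on the kernel except with probability at most $(\nu-1)/|\mathbb F|\le N/|\mathbb F|$. So the request passes with probability at most $3N/|\mathbb F|\le1/2$.

Run $3q$ independent trials. In a yes-instance, some request passes all of them. In a no-instance, the probability that some request passes all of them is at most $3^q2^{-3q}\le2^{-k}$.

Build a Boolean circuit whose input is a request together with one vector $x$ per trial, and in which the matrices $L,R$ of all trials are constants. It checks that the request is valid, and that each vector is nonzero, is supported on $B$, and satisfies (8).

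Each trial needs $O(\tau^2)$ field operations, and each operation needs $O(\log^2N)$ gates. The circuit therefore has size $O(\tau^3\log^2\tau)=O(k^3\log^5k)$. It is satisfiable exactly when some request passes all trials. Converting it to clauses and applying Lemma 7 proves Theorem 3. ∎
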